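# Exotic Group C\*-algebras without an Antipode

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a discrete group. A *large ideal* is a non-zero, weak\*-closed, translation invariant ideal $E$ of the Fourier–Stieltjes algebra $B(G)$. It determines a completion $C^*_E(G)$ of the group algebra, and this is a compact quantum group for the coproduct $\Delta(g)=g\otimes g$. Kaliszewski, Landstad and Quigg asked whether the antipode $g\mapsto g^{-1}$ passes to such completions. They also mentioned the harder question whether *some* antipode compatible with $\Delta$ exists.

We answer both questions negatively for *every discrete group that contains a non-abelian free subgroup*. For such a group we construct large ideals $E_A$, indexed by the subsets $A$ of $\mathbb Z\setminus\{0\}$, such that
$$E_A\subseteq E_{A'}\iff A\subseteq A'\qquad\text{and}\qquad \overline{E_A}=E_{-A},$$
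where the bar denotes complex conjugation. The associated compact quantum groups are mutually non-isomorphic. When $A\neq -A$, the antipode is *not closable* and *no \*-anti-automorphism at all* respects the coproduct. In particular, these ideals do not come from decay conditions on matrix coefficients.

For the free group on two generators we give explicit examples inside the $\ell^p$-ideal, for every $p>2$. We also show that the scaling group of a compact quantum group need not extend to an exotic completion.

## 0. Introduction

The group algebra $\mathbb C[G]$ of a discrete group is a Hopf \*-algebra with
$$\Delta(g)=g\otimes g\qquad\text{and}\qquad S(g)=g^{-1}.$$
Both maps extend to the full C\*-algebra $C^*(G)$ and to the reduced one $C^*_r(G)$. The completions strictly between these two are called *exotic*. If the coproduct extends to such a completion, we have a compact quantum group in the sense of [Wo]. The antipode is not among the axioms. It is constructed afterwards, on the dense Hopf algebra, and one would like to know whether it is continuous.

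Completions with a coproduct were studied in [B-M-T] and [K-So]. Brown and Guentner [B-G] obtained a large supply of them by requiring matrix coefficients to lie in an ideal of $\ell^\infty(G)$, such as $\ell^p(G)$. The $\ell^p$-completions are all different for free groups [O], and hence for groups containing a free subgroup [Wi1]. See [S-W] and [A-B-S-W] for later developments. For $SL_2(\mathbb R)$, conditions of this type give all large ideals [Wi2].

The general framework is that of [K-L-Q]. Intermediate completions correspond to weak\*-closed invariant subspaces $E$ of $B(G)$ that contain the reduced Fourier–Stieltjes algebra. The completion has a coproduct when $E$ is a subalgebra, and a coaction of $G$ when $E$ is an ideal. Remark 3.17 of that paper raises two questions.

i) Does the canonical antipode pass to $C^*_E(G)$? This requires $E$ to be closed under complex conjugation, as it is in all examples considered there.

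ii) Is there in any case some antipode on $C^*_E(G)$ that is compatible with the coproduct?

We have found no answer to these questions for discrete groups in the literature. We show in Theorem 4.4 and Corollary 4.5 that *both answers are negative as soon as $G$ contains a non-abelian free subgroup*, even when $E$ is an ideal.

There are *two difficulties*. The first is that an ideal is stable under tensoring with all representations. We need a representation $\pi$ whose conjugate $\overline\pi$ is not weakly contained in $\pi\otimes\sigma$, whatever $\sigma$ is. Estimates on the size of coefficients cannot see this. Twisting by a character does not help either, since $\sigma$ can undo the twist.

The second difficulty comes from the ambient group. If we induce from a free subgroup $F$ and restrict back, we meet all the isomorphisms between subgroups of $F$ that are implemented in $G$. Nothing is known about these, and they might exchange $\pi$ and $\overline\pi$. So the asymmetry has to survive all of them.

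Our representations are built from unit vectors $v_t\in\mathbb C^k$, one for each generator of $F$ and each inverse of a generator. All the vectors $\overline{v_t}\otimes v_t$ have a component of size $k^{-1/2}$ in one fixed direction. For a random choice, there is no such direction for the vectors $v_t\otimes v_{\tau(t)}$, for *any* relabelling $\tau$. We prove a norm estimate showing that relabellings are essentially the only effect of the ambient group. This deals with both difficulties.

*Content of the paper*

In *Section 1* we collect the facts we need about large ideals and the antipode. In *Section 2* we associate a representation with a family of unit vectors. *Section 3* contains the main estimate, and the main results are obtained in *Section 4*. In *Section 5* we treat two explicit examples. In *Section 6* we draw conclusions and say what is left open. The existence of suitable families of vectors is proved in *Appendix A*.

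*Conventions, basic notions and references*

Groups are discrete and representations are unitary. Inner products are linear in the second variable. We write $|\xi\rangle\langle\eta|$ for the operator $\zeta\mapsto\langle\eta,\zeta\rangle\xi$, and we put $[\xi]=|\xi\rangle\langle\xi|$. Tensor products of C\*-algebras are minimal.

The left regular representation is denoted by $\lambda$. We use $\omega$ for the direct sum of one representation from each equivalence class of cyclic representations. We write $\pi\prec\rho$ for weak containment. It is preserved by tensoring with a fixed representation, and $\sigma\prec\omega$ for all $\sigma$. Recall also that $\lambda\otimes\sigma$ is a multiple of $\lambda$.

For $x=\sum a_g\otimes g$ in $M_k(\mathbb C)\otimes\mathbb C[G]$ we put $\rho(x)=\sum a_g\otimes\rho(g)$. If $\pi\prec\rho$, the norm and the spectral radius of $\pi(x)$ are at most those of $\rho(x)$.

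An *$\ell^p$-representation* is one whose coefficients are in $\ell^p(G)$ for all vectors in a dense subspace. The weak\*-closure of $\ell^p(G)\cap B(G)$ is denoted by $B_{\ell^p}(G)$.

A *free set* in $G$ is a finite set of the form $X\cup X^{-1}$, where $X$ freely generates a subgroup of $G$. For a free set $\Sigma$ we have $\|\sum_{s\in\Sigma}\lambda(s)\|=2\sqrt{|\Sigma|-1}$, see [Ke].

Several ingredients have a history.

- The representations of Section 2 are variants of those in [P-S], [M] and [K-St].
- The way we expand them along a reduced word follows the proof of Haagerup's inequality [H].
- Orienting a tree in order to split an operator into a row part and a column part is used in [H-P].
- Playing off the tensor product with the conjugate against other tensor products is an idea familiar from [J-P] and [H-W].
- In Section 5 we use a non-backtracking operator with unitary coefficients, as in [B-C].

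## 1. Large ideals and the antipode

For a representation $\rho$ of $G$, let $B_\rho$ be the space of coefficients of all representations weakly contained in $\rho$. It is the annihilator in $B(G)=C^*(G)^*$ of the kernel of $\rho$. Every weak\*-closed translation invariant subspace has this form, and $B_\pi\subseteq B_\rho$ if and only if $\pi\prec\rho$.

**1.1 Definition** A *large ideal* is a non-zero, weak\*-closed, translation invariant ideal $E$ of $B(G)$. If $E=B_\rho$, we put $C^*_E(G)=\rho(C^*(G))$.

We use two facts from Section 3 of [K-L-Q]. A large ideal contains $B_\lambda$, so that $\mathbb C[G]$ is a dense subalgebra of $C^*_E(G)$. And $\Delta$ extends to a \*-homomorphism from $C^*_E(G)$ to $C^*_E(G)\otimes C^*_E(G)$. This makes $C^*_E(G)$ a compact quantum group. Its Haar state is the canonical trace $\operatorname{tr}$.

**1.2 Lemma** For a representation $\pi$, let $\rho=\lambda\oplus(\pi\otimes\omega)$ and $E(\pi)=B_\rho$. Then $E(\pi)$ is a large ideal, it contains $B_\pi$, and $\overline{E(\pi)}=E(\overline\pi)$. If $\pi$ is an $\ell^p$-representation, then $E(\pi)\subseteq B_{\ell^p}(G)$.

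**Proof**: We have $\rho\otimes\sigma\prec\rho$ for all $\sigma$, and so $B_\rho$ is an ideal. It contains $B_\pi$ because $\omega$ contains the trivial representation. The statement about conjugation holds because $\lambda$ and $\omega$ are equivalent to their conjugates. Finally, if $\pi$ is an $\ell^p$-representation, then so is $\rho$. □

The next result makes precise the observation in [K-L-Q, Remark 3.17].

**1.3 Proposition** Let $E$ be a large ideal. Then $S$ extends to a \*-anti-isomorphism of $C^*_E(G)$ onto $C^*_{\overline E}(G)$ that intertwines the coproducts. Moreover, the following are equivalent.

i) $\overline E=E$.

ii) $S$ is bounded for the norm of $C^*_E(G)$.

iii) $S$ is closable as an operator in $C^*_E(G)$ with domain $\mathbb C[G]$.

**Proof**: Write $E=B_\rho$, so that $\overline E=B_{\overline\rho}$. For $x\in\mathbb C[G]$, the operator $\rho(S(x))$ is the transpose of $\overline\rho(x)$. This gives the first statement and the implication from i) to ii). Clearly ii) implies iii).

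If i) fails, then $\overline E$ is not contained in $E$, because conjugation is an involution. So there is $y\in C^*(G)$ with $\rho(y)=0$ and $\overline\rho(y)\ne0$. Take $x_n\in\mathbb C[G]$ converging to $y$ in $C^*(G)$. Then $\rho(x_n)\to0$, while $\rho(S(x_n))$ converges to the transpose of $\overline\rho(y)$. Hence iii) fails. □

For the second question we need to know the morphisms between these quantum groups.

**1.4 Lemma** Let $E$ and $E'$ be large ideals. Let $\Phi:C^*_E(G)\to C^*_{E'}(G)$ be an injective unital \*-homomorphism with $\Delta\Phi=(\Phi\otimes\Phi)\Delta$. Then $\Phi$ restricts to an injective homomorphism $\varphi:G\to G$.

**Proof**: It is enough to show that a unitary $u\in C^*_{E'}(G)$ with $\Delta(u)=u\otimes u$ belongs to $G$. For $g\in G$ we have
$$(\iota\otimes\operatorname{tr}(g^{-1}\,\cdot\,))\Delta(a)=\operatorname{tr}(g^{-1}a)\,g,$$
first for $a\in\mathbb C[G]$ and then for all $a$ by continuity. Therefore $\operatorname{tr}(g^{-1}u)\,u=\operatorname{tr}(g^{-1}u)\,g$. The image of $u$ in $C^*_r(G)$ is non-zero, so $\operatorname{tr}(g^{-1}u)\neq0$ for some $g$. Then $u=g$. □

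## 2. The representations: construction and first properties

**2.1 Definition** Let $T$ be a free set in $G$. A *configuration* on $T$ is a family $v=(v_t)_{t\in T}$ of unit vectors in a finite-dimensional Hilbert space $L$. We put
$$r(v)=\max_{t\ne t'}|\langle v_t,v_{t'}\rangle|.$$
The conjugate configuration is denoted by $\overline v$.

*The representation of the free subgroup*

Fix such a configuration and let $F$ be the subgroup generated by $T$. Put $L_e=L$. If the reduced word $g\in F$ ends with the letter $t$, put $L_g=L\ominus\mathbb Cv_{t^{-1}}$. Consider
$$H=\bigoplus_{g\in F}\delta_g\otimes L_g\ \subseteq\ \ell^2(F)\otimes L$$
and let $P$ be the orthogonal projection onto $H$. We call $\delta_g\otimes L_g$ the *fibre* over $g$. Let $H[t]$ be the sum of the fibres over the words that begin with $t$, and let $\xi_t=\delta_e\otimes v_t$.

For $t\in T$ we define two operators on $H$. The first is $b(t)=|\xi_t\rangle\langle\xi_{t^{-1}}|$. The second is given by
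$$c(t)(\delta_g\otimes\ell)=P(\delta_{tg}\otimes\ell)$$
if $g$ does not begin with $t^{-1}$, and by $0$ otherwise. The projection $P$ only has an effect here when $g=e$.

**2.2 Proposition** There is a representation $\pi_v$ of $F$ on $H$ such that, for all $t\in T$,
$$\pi_v(t)=c(t)+b(t)+c(t^{-1})^*. \tag{2.1}$$
If $t'\ne t^{-1}$, we have
$$b(t)c(t')=0,\qquad c(t^{-1})^*c(t')=0,\qquad c(t^{-1})^*b(t')=0. \tag{2.2}$$

**Proof**: The operator $c(t)$ is a partial isometry from $H\ominus(\mathbb C\xi_{t^{-1}}\oplus H[t^{-1}])$ onto $H[t]$. So the three terms in (2.1) are partial isometries whose initial spaces form an orthogonal decomposition of $H$. The same is true for their final spaces. Hence (2.1) defines a unitary, and its adjoint is the operator defined for $t^{-1}$. As $F$ is free, we get a representation.

The relations (2.2) hold because $H[t']$, $H[t^{-1}]$ and the fibre over $e$ are mutually orthogonal. □

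**2.3 Proposition** Let $w=t_1\cdots t_n$ be a reduced word and put $w_i=t_1\cdots t_i$. Then
$$\pi_v(w)=a(w)+\sum_{0\le i<j\le n}z_{ij}\;P\,|\delta_{w_i}\otimes v_{t_{i+1}}\rangle\langle\delta_{w^{-1}w_j}\otimes v_{t_j^{-1}}|\,P. \tag{2.3}$$
Here $a(w)$ is a contraction that maps the fibre over any $g$ into the fibre over $wg$, and the $z_{ij}$ are scalars with $|z_{ij}|\le r(v)^{j-i-1}$.

**Proof**: Expand the product of the operators (2.1). By (2.2), what remains is the sum over $0\le i\le j\le n$ of
$$c(t_1)\cdots c(t_i)\;b(t_{i+1})\cdots b(t_j)\;c(t_{j+1}^{-1})^*\cdots c(t_n^{-1})^*.$$
Put $a(t)=c(t)+c(t^{-1})^*$. This is a contraction that maps the fibre over $g$ into the fibre over $tg$. Again by (2.2), the terms with $i=j$ add up to $a(w)=a(t_1)\cdots a(t_n)$.

For $i<j$ we have
$$b(t_{i+1})\cdots b(t_j)=z_{ij}|\xi_{t_{i+1}}\rangle\langle\xi_{t_j^{-1}}|\qquad\text{with}\qquad z_{ij}=\prod_{l=i+1}^{j-1}\langle v_{t_l^{-1}},v_{t_{l+1}}\rangle.$$
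The bound on $z_{ij}$ follows because the word is reduced. Finally,
$$c(t_1)\cdots c(t_i)\xi_{t_{i+1}}=P(\delta_{w_i}\otimes v_{t_{i+1}})$$
and
$$c(t_n^{-1})\cdots c(t_{j+1}^{-1})\xi_{t_j^{-1}}=P(\delta_{w^{-1}w_j}\otimes v_{t_j^{-1}}).$$
This proves the formula. □

*The induced representation*

Let $\Pi_v$ be the representation of $G$ induced by $\pi_v$. We realize it as follows. Choose a set $Y$ of representatives for the left cosets of $F$, with $e\in Y$. The space of $\Pi_v$ is a sum of copies of $H$ indexed by $Y$. We identify the vector $\delta_g\otimes\ell$ in the copy with index $y$ with $\delta_{yg}\otimes\ell$ in $\ell^2(G)\otimes L$. The projection onto this subspace of $\ell^2(G)\otimes L$ is again denoted by $P$.

If $s\in G$ and $sy=y'w$ with $y,y'\in Y$ and $w\in F$, then $\Pi_v(s)$ maps the copy $y$ onto the copy $y'$ by means of $\pi_v(w)$. It is clear from the construction that $\overline{\Pi_v}$ is equivalent to $\Pi_{\overline v}$.

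**2.4 Proposition** If $(|T|-1)\,r(v)^p<1$, then $\pi_v$ and $\Pi_v$ are $\ell^p$-representations.

**Proof**: Take unit vectors $\eta,\zeta\in H$ supported on words of length at most $R$, and let $w$ have length $n>2R+1$. In (2.3), the operator $a(w)$ does not contribute to $\langle\eta,\pi_v(w)\zeta\rangle$. The other terms can only contribute when $i\le R$ and $n-j\le R$. So this coefficient is bounded by $(R+1)^2r(v)^{n-2R-1}$. There are $|T|(|T|-1)^{n-1}$ words of length $n$, and the result for $\pi_v$ follows.

A coefficient of $\Pi_v$ between two copies of $H$ is a two-sided translate of a coefficient of $\pi_v$, extended by zero. This gives the result for $\Pi_v$. □

## 3. The main estimate

We will distinguish representations by means of the following elements.

**3.1 Definition** Let $\Sigma$ be a free set in $G$ and let $u$ be a configuration on $\Sigma$ in $\mathbb C^k$. We put
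$$x_u=\sum_{s\in\Sigma}|u_s\rangle\langle u_{s^{-1}}|\otimes s\ \in\ M_k(\mathbb C)\otimes\mathbb C[G]
\qquad\text{and}\qquad
\beta(u)=\Big\|\sum_{s\in\Sigma}[u_s]\Big\|.$$
If $v$ is a configuration on a free set $T$, we put
$$\kappa(u,v)=\max_\tau\Big\|\sum_{s\in D}[u_s\otimes v_{\tau(s)}]\Big\|.$$
The maximum is over all subsets $D\subseteq\Sigma$ and all injective maps $\tau:D\to T$.

First we have a lower bound.

**3.2 Proposition** If $v$ is a configuration on $T$ in $\mathbb C^k$, then $\|\Pi_v(x_{\overline v})\|\ge |T|/k$.

**Proof**: For $t\in T$, the compression of $\Pi_v(t)$ to the fibre over $e$ is $|v_t\rangle\langle v_{t^{-1}}|$. So $\Pi_v(x_{\overline v})$ has the compression
$$\sum_{t\in T}|\overline{v_t}\otimes v_t\rangle\langle\overline{v_{t^{-1}}}\otimes v_{t^{-1}}|.$$
The unit vector $\Omega=k^{-1/2}\sum_i e_i\otimes e_i$ satisfies $\langle\Omega,\overline{v_t}\otimes v_t\rangle=k^{-1/2}$ for all $t$. Hence the expectation of the compression in $\Omega$ equals $|T|/k$. □

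For the upper bound we use a standard form of the Cauchy–Schwarz inequality.

**3.3 Lemma** Let $(\eta_f)$ and $(\zeta_f)$ be families of vectors in a Hilbert space with $\sum[\eta_f]\le M_1$ and $\sum[\zeta_f]\le M_2$ for scalars $M_1,M_2$. Let $U_f$ be operators of norm at most $M$ on another Hilbert space. Then
$$\Big\|\sum_f|\eta_f\rangle\langle\zeta_f|\otimes U_f\Big\|\le M\sqrt{M_1M_2}.$$

**Proof**: The operator is $(V\otimes1)U(W\otimes1)^*$, where $V\delta_f=\eta_f$, $W\delta_f=\zeta_f$ and $U=\bigoplus U_f$. We have $VV^*\le M_1$ and $WW^*\le M_2$. □

In the next result, *no relation between the two free sets is assumed*.

**3.4 Theorem** Let $u$ and $v$ be configurations on free sets $\Sigma$ and $T$ in $G$. Write $\beta=\beta(u)$, $\kappa=\kappa(u,v)$ and $r=r(v)$, and assume $r<1$. Then, for every representation $\sigma$ of $G$,
$$\|(\Pi_v\otimes\sigma)(x_u)\|\le 2\sqrt{|\Sigma|}+\sqrt\beta+\sqrt{\beta\kappa}+\beta\,\frac r{1-r}.$$
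We also have $\|\lambda(x_u)\|\le2\sqrt{|\Sigma|}$.

**Proof**: i) We begin by decomposing the operator. Take $s\in\Sigma$ and $y\in Y$, and write $sy=y'w$ with $y'\in Y$ and $w=t_1\cdots t_n$ reduced. With each pair $0\le i<j\le n$ we associate an *arrow* $f$. It has
$$\text{label } s,\qquad \text{length } j-i,\qquad \text{source } h=yw^{-1}w_j,\qquad \text{target } h'=y'w_i.$$
We put $z_f=z_{ij}$ and $\sigma_f=\sigma(s)$, and we define vectors in $\mathbb C^k\otimes\ell^2(G)\otimes L$ by
$$\eta_f=u_s\otimes\delta_{h'}\otimes v_{t_{i+1}}\qquad\text{and}\qquad\zeta_f=u_{s^{-1}}\otimes\delta_h\otimes v_{t_j^{-1}}.$$
For a set $\mathcal F$ of arrows, let
$$Z(\mathcal F)=\sum_{f\in\mathcal F}z_f\,|\eta_f\rangle\langle\zeta_f|\otimes\sigma_f.$$
Let $\mathcal F_m$ be the set of arrows of length $m$. Formula (2.3) gives
$$(\Pi_v\otimes\sigma)(x_u)=Z_0+\sum_{m\ge1}P\,Z(\mathcal F_m)\,P. \tag{3.1}$$
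Here $Z_0=\sum_s|u_s\rangle\langle u_{s^{-1}}|\otimes A(s)\otimes\sigma(s)$, where $A(s)$ is a contraction that maps the fibre over $h$ into the fibre over $sh$. On a vector supported in finitely many cosets of $F$, only finitely many arrows contribute. So it is enough to bound the terms in (3.1).

ii) Consider $Z_0$. If a vector has a component of norm $N(h)$ over $h\in G$, then its image has a component of norm at most $\sum_sN(s^{-1}h)$ over $h$. Therefore
$$\|Z_0\|\le\Big\|\sum_{s\in\Sigma}\lambda(s)\Big\|\le2\sqrt{|\Sigma|}.$$
The same argument proves the statement about $\lambda(x_u)$.

iii) An arrow with a given label and length is determined by its source. Indeed, the coset of the source gives $y$, and hence $y'$ and $w$, and the source itself then gives $j$. In the same way it is determined by its target.

The operator $\sum_{f\in\mathcal F_m}[\eta_f]$ is block diagonal with respect to $G$. The block at $h'$ is a sum over the arrows with target $h'$, and their labels are distinct. So this block is at most $\sum_s[u_s]\otimes1\le\beta$. The same holds for the vectors $\zeta_f$, because $\Sigma=\Sigma^{-1}$. Thus
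$$\sum_{f\in\mathcal F_m}[\eta_f]\le\beta\qquad\text{and}\qquad\sum_{f\in\mathcal F_m}[\zeta_f]\le\beta. \tag{3.2}$$
By Lemma 3.3 we get $\|Z(\mathcal F_m)\|\le\beta r^{m-1}$. The terms with $m\ge2$ therefore contribute at most $\beta r/(1-r)$.

iv) It remains to treat the arrows of length one. For such an arrow, put $t=t_j$. Then
$$sh=y'w_j=h't\qquad\text{and}\qquad\eta_f=u_s\otimes\delta_{h'}\otimes v_t. \tag{3.3}$$
The graph on $G$ that joins $h$ with $sh$ for $s\in\Sigma$ is a disjoint union of trees. Choose a root in each tree and let $|h|$ be the distance from $h$ to the root. We always have $|sh|=|h|\pm1$, and for given $h$ there is at most one $s$ with $|sh|<|h|$.

Let $\mathcal F^-$ consist of the arrows of length one with $|sh|<|h|$, and let $\mathcal F^+$ consist of the other arrows of length one.

For an arrow in $\mathcal F^-$, the source determines the label. So there is at most one such arrow with a given source, and $\sum_{f\in\mathcal F^-}[\zeta_f]\le1$. Together with (3.2) and Lemma 3.3, this gives $\|Z(\mathcal F^-)\|\le\sqrt\beta$.

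Now fix $h'$ and consider the arrows in $\mathcal F^+$ with target $h'$. Their labels are distinct, so they define a map $s\mapsto t$ from a subset of $\Sigma$ to $T$. By (3.3) we have
$$|s^{-1}(h't)|=|h|<|sh|=|h't|.$$
For given $h't$, at most one $s$ has this property. Hence $t$ determines $s$, and the map is *injective*. It follows that $\sum_{f\in\mathcal F^+}[\eta_f]\le\kappa$. Using (3.2) and Lemma 3.3 once more, we find $\|Z(\mathcal F^+)\|\le\sqrt{\beta\kappa}$.

Adding the four contributions completes the proof. □

**3.5 Remark** i) The representation $\sigma$ only enters through the norm of the operators $\sigma(s)$. This is why the estimate controls the whole ideal $E(\Pi_v)$.

ii) Let $\varphi$ be an injective endomorphism of $G$. Then $(\iota\otimes\varphi)(x_u)$ is the element associated with the same vectors, now indexed by the free set $\varphi(\Sigma)$. So it satisfies the same estimates.

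## 4. The main results

We need configurations for which $\kappa(v,v)$ is much smaller than the lower bound in Proposition 3.2. They are provided by the following result, which we prove in Appendix A.

**4.1 Proposition** For every sufficiently large $k$, there is a family $v$ of $k^3$ unit vectors in $\mathbb C^k$ with
$$r(v)\le k^{-1/4},\qquad\beta(v)\le2k^2,\qquad\kappa(v,v)\le108\,k^{3/2}.$$

These quantities depend only on the vectors, and they do not change when we pass to $\overline v$.

*From now on in this section, $G$ contains a non-abelian free subgroup.* It then contains free sets of every even cardinality.

**4.2 Notation** Choose even integers $k_1<k_2<\cdots$ with $k_{n+1}\ge k_n^{12}$. We take $k_1\ge9^4$ so large that, for all $k\ge k_1$, Proposition 4.1 applies and
$$2k^{3/2}+\sqrt2\,k+15\,k^{7/4}\le\tfrac14k^2. \tag{4.1}$$
For $n\ge1$, choose a free set $T_n$ with $k_n^3$ elements and a configuration $v^{(n)}$ on $T_n$ as in Proposition 4.1. Put $k_{-n}=k_n$ and $v^{(-n)}=\overline{v^{(n)}}$. For every non-zero integer $n$, let
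$$\Pi_n=\Pi_{v^{(n)}}\qquad\text{and}\qquad x_n=x_{v^{(-n)}}.$$
For a subset $A$ of $\mathbb Z\setminus\{0\}$, let
$$\rho_A=\lambda\oplus\bigoplus_{m\in A}(\Pi_m\otimes\omega)\qquad\text{and}\qquad E_A=B_{\rho_A}.$$

**4.3 Proposition** If $n\in A$, then $\|\rho_A(x_n)\|\ge k_n^2$. If $n\notin A$, then
$$\|\rho_A((\iota\otimes\varphi)(x_n))\|\le\tfrac12k_n^2$$
for every injective endomorphism $\varphi$ of $G$.

**Proof**: The first statement follows from Proposition 3.2.

For the second one, put $k=k_n$ and $u=v^{(-n)}$. We claim that $\kappa(u,v^{(m)})\le108\,k^{3/2}$ for all $m\ne n$. There are three cases.

- If $m=-n$, this is part of Proposition 4.1.
- If $|m|<|n|$, the sums that define $\kappa$ have at most $k_m^3\le k^{1/4}$ terms, each of norm one.
- If $|m|>|n|$, the Gram matrix of the vectors $u_s\otimes v^{(m)}_{\tau(s)}$ has size at most $k^3$ and diagonal entries $1$. Its other entries have modulus at most $k_m^{-1/4}\le k^{-3}$. So its norm is at most $2$, and this is the norm of the corresponding sum of projections.

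This proves the claim. We also have $\beta(u)\le2k^2$ and $r(v^{(m)})\le1/9$. By Theorem 3.4 and Remark 3.5, the norm of $(\iota\otimes\varphi)(x_n)$ in $\lambda$, and in each $\Pi_m\otimes\omega$ with $m\ne n$, is at most
$$2k^{3/2}+\sqrt2\,k+15\,k^{7/4}+\tfrac14k^2.$$
Now apply (4.1). □

We are ready for the main result.

**4.4 Theorem** Let $G$ be a discrete group with a non-abelian free subgroup. The spaces $E_A$, with $A\subseteq\mathbb Z\setminus\{0\}$, are large ideals of $B(G)$ contained in $B_{\ell^{12}}(G)$, and
$$\overline{E_A}=E_{-A}.$$
For any two subsets $A$ and $A'$, the following hold.

i) $E_A\subseteq E_{A'}$ if and only if $A\subseteq A'$.

ii) If there is an injective unital \*-homomorphism from $C^*_{E_A}(G)$ to $C^*_{E_{A'}}(G)$ that intertwines the coproducts, then $A\subseteq A'$.

In particular, the compact quantum groups $(C^*_{E_A}(G),\Delta)$ are mutually non-isomorphic.

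**Proof**: We have $E_A=E(\bigoplus_{m\in A}\Pi_m)$ and $\overline{\Pi_m}\cong\Pi_{-m}$. Each $\Pi_m$ is an $\ell^{12}$-representation by Proposition 2.4, because $(k_m^3-1)k_m^{-3}<1$. So the first statements follow from Lemma 1.2.

Clearly $A\subseteq A'$ implies $E_A\subseteq E_{A'}$. Conversely, assume $E_A\subseteq E_{A'}$ and take $n\in A$. Then
$$\|\rho_{A'}(x_n)\|\ge\|\rho_A(x_n)\|\ge k_n^2,$$
and Proposition 4.3 shows that $n\in A'$.

A homomorphism as in ii) is completely isometric. By Lemma 1.4 it comes from an injective endomorphism $\varphi$ of $G$. For $n\in A$ we obtain
$$\|\rho_{A'}((\iota\otimes\varphi)(x_n))\|=\|\rho_A(x_n)\|\ge k_n^2,$$
and again $n\in A'$. □

We can now answer the two questions of the introduction.

**4.5 Corollary** Let $G$ be as above and let $E=E_A$ with $A\ne-A$.

i) The antipode of $\mathbb C[G]$ is neither bounded nor closable in $C^*_E(G)$.

ii) There is no \*-anti-automorphism $R$ of $C^*_E(G)$ with $\Delta R=(R\otimes R)\Delta$.

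There are $2^{\aleph_0}$ mutually non-isomorphic compact quantum groups of this kind.

**Proof**: We have $\overline E=E_{-A}\ne E$, so i) follows from Proposition 1.3. Suppose that $R$ is as in ii), and compose it with the anti-isomorphism of Proposition 1.3. We get an isomorphism from $C^*_{E_A}(G)$ onto $C^*_{E_{-A}}(G)$ that intertwines the coproducts. Then $A\subseteq-A$ by Theorem 4.4, and hence $A=-A$. This is a contradiction. □

Since $\Delta$ is cocommutative, it makes no difference in ii) if we insert the flip map.

In Section 4 of [K-L-Q] it is suggested that probably not all large ideals come from ideals of bounded functions. We can confirm this for all the groups considered here.

**4.6 Corollary** If $A\ne-A$, then $E_A$ is not the weak\*-closure of $D\cap B(G)$ for any translation invariant ideal $D$ of $\ell^\infty(G)$. Neither can it be obtained from ideals of this form by taking intersections and weak\*-closed sums.

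**Proof**: An ideal of $\ell^\infty(G)$ is closed under conjugation, because $\overline f$ is a bounded multiple of $f$. Conjugation is weak\*-continuous on $B(G)$. So all the spaces mentioned are closed under conjugation, while $E_A$ is not. □

## 5. Special cases and examples

*The free group on two generators*

The configurations in Section 4 are large and random. When $G$ is itself free, four explicit vectors are enough, and we can come arbitrarily close to the regular representation.

Let $G=\mathbb F_2$ with generators $g_1,g_2$, and let $T=\{g_1^{\pm1},g_2^{\pm1}\}$. Fix $p>2$ and choose $r$ with
$$3^{-1/2}<r<3^{-1/p}.$$
For $|\theta|\le1-r$, let $M_\theta$ be the matrix indexed by $T$ with $1$ on the diagonal, with
$$M_\theta(g_1,g_2)=re^{i\theta}\qquad\text{and}\qquad M_\theta(g_2,g_1)=re^{-i\theta},$$
and with all other entries equal to $r$. We have $M_0\ge1-r$ and $\|M_\theta-M_0\|\le|\theta|$. So $M_\theta$ is the Gram matrix of a configuration, which we take to span its Hilbert space. Let $\pi_\theta$ be the associated representation.

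**5.1 Proposition** The large ideals $E(\pi_\theta)$ are contained in $B_{\ell^p}(\mathbb F_2)$ and satisfy $\overline{E(\pi_\theta)}=E(\pi_{-\theta})$. If $\theta'\ne\theta$, then $B_{\pi_{\theta'}}$ is not contained in $E(\pi_\theta)$. In particular, for $\theta\ne0$ the antipode is not closable in the completion defined by $E(\pi_\theta)$.

**Proof**: The first statement follows from Lemma 1.2 and Proposition 2.4. For the second one, note that $\lambda\prec\pi_\theta\otimes\omega$. So we must show that $\pi_{\theta'}$ is not weakly contained in $\pi_\theta\otimes\omega$.

Put $m(s,t)=\overline{M_{\theta'}(s^{-1},t)}/r$ if $t\ne s^{-1}$, and $m(s,s^{-1})=0$. Let $X$ be the matrix over $\mathbb C[G]$ with entries $m(s,t)\,s$. For a representation $\sigma$, the three terms in (2.1) give a decomposition
$$(\pi_\theta\otimes\sigma)(X)=X_1+X_2+X_3.$$
By (2.2) we have $X_2X_1=X_3X_1=X_3X_2=0$. So the $n$-th power of this operator is $\sum_{i+j+l=n}X_1^iX_2^jX_3^l$. Its spectral radius is therefore at most the largest of the three spectral radii.

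An entry of $X_1^i$ is a sum of at most $3^{i-1}$ contractions with mutually orthogonal ranges. Hence $X_1$ has spectral radius at most $\sqrt3$. The same holds for $X_3$, by taking adjoints.

Next, $X_2=VW$, where $V$ is diagonal with entries $|\xi_s\rangle\otimes1$ and $W$ has entries $m(s,t)\langle\xi_{s^{-1}}|\otimes\sigma(s)$. So $X_2$ has the same spectral radius as $WV$. The entries of $WV$ are $N(s,t)\sigma(s)$, where
$$N(s,t)=m(s,t)\,M_\theta(s^{-1},t).$$
In particular, this spectral radius is at most $\|N\|$.

Replace the row index $s$ of $N$ by $s^{-1}$. We get a matrix with zero diagonal, with $re^{\pm i(\theta-\theta')}$ in the positions $(g_1,g_2)$ and $(g_2,g_1)$, and with $r$ elsewhere. Its norm is at most $3r$. Equality would force the off-diagonal entries to have the form $r\mu_s\nu_t$ with $|\mu_s|=|\nu_t|=1$. The submatrix with rows $g_1,g_1^{-1}$ and columns $g_2,g_2^{-1}$ shows that this is impossible when $\theta\neq\theta'$. Since also $\sqrt3<3r$, the spectral radius of $(\pi_\theta\otimes\omega)(X)$ is then strictly less than $3r$.

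On the other hand, take $\theta=\theta'$ and let $\sigma$ be trivial. The compression of $\pi_{\theta'}(X)^n$ to the fibre over $e$ is $X_2^n$. Now $N$ has non-negative entries and row sums $3r$. So the spectral radius of $\pi_{\theta'}(X)$ is at least $3r$. This proves the second statement, and the last one follows from Proposition 1.3. □

*The scaling group*

For a general compact quantum group, the antipode is composed of the unitary antipode and the scaling group. In the examples above the scaling group is trivial, and it is the unitary antipode that fails to extend. The other part can fail as well. This is much easier, because here we only ask for the coproduct to extend.

**5.2 Example** Let $0<q<1$ and let $\mathcal O$ be the Hopf \*-algebra of $SU_q(2)$, with its usual generators $\alpha$ and $\gamma$. We use three standard facts.

- Its universal and reduced completions coincide [B-M-T]. We denote this completion by $C$.
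- It has a representation $\mu$ on $\ell^2(\mathbb N)$ with $\mu(\gamma)e_n=q^ne_n$.
- Up to the sign of $t$, the scaling group satisfies $\tau_t(\gamma)=q^{2it}\gamma$.

Let $\pi=\pi_0$ be as in Proposition 5.1, with $p=4$. It is not weakly contained in $\lambda$, by that proposition. But $\pi\otimes\pi$ is an $\ell^2$-representation, and so it is weakly contained in $\lambda$ [B-G].

On the Hopf \*-algebra $\mathcal O\otimes\mathbb C[\mathbb F_2]$, consider the C\*-norm
$$\|x\|=\max\{\|(\mu\otimes\pi)(x)\|,\ \|x\|_{C\otimes C^*_r(\mathbb F_2)}\}.$$
Tensor any two of the representations that define this norm, using the coproduct. The result is an outer tensor product of a representation of $C$ and a representation of $\mathbb F_2$ that is weakly contained in $\lambda$. So the coproduct is continuous, and the completion is a compact quantum group.

Choose $y\in C^*(\mathbb F_2)$ with $\lambda(y)=0$ and $\pi(y)\ne0$, and choose $y_n\in\mathbb C[\mathbb F_2]$ converging to $y$. Since $\mu(\gamma)$ is self-adjoint, the elements $(\gamma-\gamma^*)\otimes y_n$ converge to $0$. Their images under the scaling automorphism $\tau_t\otimes\iota$ also converge. Under $\mu\otimes\pi$, the limit is
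$$(q^{2it}-q^{-2it})\,\mu(\gamma)\otimes\pi(y).$$
Hence this automorphism is *not closable* when $q^{4it}\ne1$. □

## 6. Conclusions and further research

We have seen that the antipode of a group algebra need not survive a completion, even when the completion carries both a coproduct and a coaction of the group. This happens for every discrete group with a non-abelian free subgroup. It cannot be repaired by choosing another anti-automorphism compatible with the coproduct. The large ideals involved are distinguished from their conjugates only by the phases of matrix coefficients.

Some questions are not settled here.

First, our method needs a free subgroup. It says nothing about non-amenable groups without one.

Second, the exponent $12$ in Theorem 4.4 comes from the choices in Proposition 4.1, and we have not tried to improve it. For $\mathbb F_2$, every exponent $p>2$ works. We do not know if that is so for all groups containing $\mathbb F_2$.

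Finally, Corollary 4.5 concerns anti-automorphisms that respect the coproduct. We have not shown that $C^*_{E_A}(G)$ differs from its opposite as a bare C\*-algebra. It would be interesting to decide this.

## Appendix A. Random configurations

In this appendix we prove Proposition 4.1. Put $d=k^3$, and choose $v_1,\dots,v_d$ independently and uniformly on the unit sphere of $\mathbb C^k$. We also put
$$\varepsilon=k^{-1/2},\qquad\delta=e^{-\sqrt k/2},\qquad m=\lceil8k^{3/2}\rceil.$$
For a linear functional $\psi$ on $\mathbb C^k$, the event $|\psi(v_i)|^2>\varepsilon\|\psi\|^2$ has probability at most
$$(1-\varepsilon)^{k-1}\le\delta. \tag{A.1}$$
Indeed, if $\|\psi\|=1$, then $|\psi(v_i)|^2$ has the beta distribution with parameters $1$ and $k-1$.

**A.1 Lemma** For $k\ge4$, with probability at least $\frac12-k^6\delta$, we have
$$r(v)\le k^{-1/4},\qquad\Big\|\sum_i[v_i]\Big\|\le2k^2,\qquad\Big\|\sum_i[v_i\otimes v_i]\Big\|\le4k^{3/2}.$$

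**Proof**: By (A.1), the first inequality fails with probability at most $d^2\delta=k^6\delta$.

Consider a sum of $d$ independent random projections of rank one. Its difference with its mean has expected squared Hilbert–Schmidt norm at most $d$. So this difference has norm at most $2\sqrt d=2k^{3/2}$, with probability at least $3/4$.

The mean of $\sum[v_i]$ is $k^2$ times the identity. The mean of $\sum[v_i\otimes v_i]$ is $2d/(k(k+1))$ times the projection onto the symmetric tensors, and so it has norm at most $2k$. The other two inequalities follow. □

Fix a $\frac12$-net $\mathcal N$ in the unit sphere of $\mathbb C^k\otimes\mathbb C^k$. By the usual volume argument, we can assume that $|\mathcal N|\le5^{2k^2}$. For $\zeta\in\mathcal N$ and an index $j$, let $n_j(\zeta)$ be the norm of the functional $\eta\mapsto\langle\zeta,\eta\otimes v_j\rangle$. We call a pair $(i,j)$ with $i\ne j$ *bad for $\zeta$* if
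$$|\langle\zeta,v_i\otimes v_j\rangle|^2>\varepsilon\,n_j(\zeta)^2.$$
Pairs are called *disjoint* if they have no index in common.

**A.2 Lemma** With probability tending to $1$ as $k\to\infty$, no $\zeta\in\mathcal N$ has $m$ mutually disjoint bad pairs.

**Proof**: Conditioning on $v_j$ and using (A.1), we see that a given pair is bad for a given $\zeta$ with probability at most $\delta$. For disjoint pairs, these events are independent. So the probability of failure is at most $5^{2k^2}(k^6\delta)^m$. For large $k$, the logarithm of this bound is at most
$$(2\log5-4)k^2+48\,k^{3/2}\log k.$$
This tends to $-\infty$ because $2\log5<4$. □

**Proof** (of Proposition 4.1): For large $k$, we can fix vectors for which the conclusions of both lemmas hold. Only the bound on $\kappa(v,v)$ remains to be shown.

Let $\tau$ be an injective map from a set $D$ of indices into $\{1,\dots,d\}$. The fixed points of $\tau$ contribute at most $4k^{3/2}$ to the norm of $\sum_{i\in D}[v_i\otimes v_{\tau(i)}]$, by Lemma A.1. Let $D'$ consist of the other elements of $D$.

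Fix $\zeta\in\mathcal N$. Each pair $(i,\tau(i))$ with $i\in D'$ shares an index with at most two other such pairs. A maximal disjoint family among the bad ones has at most $m-1$ members. Hence at most $3(m-1)\le24k^{3/2}$ of these pairs are bad for $\zeta$. We also have
$$\sum_jn_j(\zeta)^2=\Big\langle\zeta,\Big(1\otimes\sum_j[v_j]\Big)\zeta\Big\rangle\le2k^2.$$
We estimate the term of each bad pair by $1$, and for the other pairs we use that $\tau$ is injective. This gives
$$\sum_{i\in D'}|\langle\zeta,v_i\otimes v_{\tau(i)}\rangle|^2\le24k^{3/2}+2\varepsilon k^2=26k^{3/2}.$$

The norm of a linear map is at most twice the maximum of the norms of its values on a $\frac12$-net of the unit sphere. Apply this to the map $\zeta\mapsto(\langle v_i\otimes v_{\tau(i)},\zeta\rangle)_{i\in D'}$. We find
$$\Big\|\sum_{i\in D'}[v_i\otimes v_{\tau(i)}]\Big\|\le104\,k^{3/2}.$$
Together with the contribution of the fixed points, this gives $\kappa(v,v)\le108\,k^{3/2}$. □
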